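# The complexity of gradient descent ascent for nonconvex–concave minimax problems

Claude

*Autonomous unpublished manuscript*

## Abstract

The best known bounds for two-timescale gradient descent ascent (GDA) on smooth nonconvex–concave problems are $O(\varepsilon^{-6})$ with exact gradients and $O(\varepsilon^{-8})$ with stochastic gradients. We prove $O(\varepsilon^{-4})$ and $O(\varepsilon^{-6})$ for the same algorithm. The first bound is tight over all constant step sizes. The second matches the oracle lower bound, so plain stochastic GDA with batch size one is optimal.

For strongly concave problems with condition number $\kappa$, we show that the step-size ratio needed for global convergence is $\kappa$ rather than $\kappa^2$. We also close the gap between the known bounds $\Omega(\kappa\varepsilon^{-2})$ and $O(\kappa^2\varepsilon^{-2})$ for making the primal gradient small: the answer is $\Theta(\kappa^{3/2}\varepsilon^{-2})$.

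The upper bounds build on Ma, Xiao and Zhang's reformulation of a minimax problem as a joint minimization.

## 1. The problem and previous work

### 1.1 Setting

Let $X,Y$ be nonempty closed convex subsets of Euclidean spaces, with norm $|\cdot|$. Let $f$ be continuous on $Z=X\times Y$, and let $f(\cdot,y)+\frac\rho2|\cdot|^2$ be convex for every $y$, where $\rho>0$. Put $\Phi(x)=\max_{y\in Y}f(x,y)$ and assume $\Phi_*=\inf_X\Phi>-\infty$. Given a starting point $z_0=(x_0,y_0)$, we consider two cases.

- **(C)** $f(x,\cdot)$ is concave and $\operatorname{diam}Y\le D$. Here $\Delta\ge\Phi(x_0)-\Phi_*$.
- **(SC)** $f(x,\cdot)$ is $\mu$-strongly concave, with maximizer $y^*(x)$. Here $\kappa=\rho/\mu$ and $\Delta\ge\Phi(x_0)-\Phi_*+\mu|y_0-y^*(x_0)|^2$.

The standard stationarity measure is the gradient norm of the Moreau envelope:
$$\mathcal S(x)=2\rho|x-P(x)|,\qquad P(x)=\arg\min_{u\in X}\{\Phi(u)+\rho|u-x|^2\}.$$
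Since $\mathcal S(x_0)^2\le4\rho\Delta$, we assume $\varepsilon^2\le4\rho\Delta$.

GDA with step-size ratio $r=\eta_y/\eta_x$ is
$$x_{t+1}=\Pi_X(x_t-\eta_xg_t^x),\qquad y_{t+1}=\Pi_Y(y_t+\eta_yg_t^y).$$
We use two oracle models.

**Smooth model.** Each of $\nabla_xf,\nabla_yf$ is $L$-Lipschitz in each of $x,y$. We take $\rho=L$ and $\mu\le L$. The vectors $g^x,g^y$ are conditionally unbiased partial gradients with variances at most $\sigma_x^2,\sigma_y^2$. In Theorem 1 and its corollaries the updates may be simultaneous or alternating, in either order. Elsewhere they are simultaneous.

**Nonsmooth model.** The conditional second moments of $g^x,g^y$ are at most $\sigma_x^2,\sigma_y^2$. Their conditional means $\bar g^x,\bar g^y$ at the iterate $(x,y)$ satisfy, for all $(u,v)\in Z$,
$$f(u,y)\ge f(x,y)+\langle\bar g^x,u-x\rangle-\tfrac\rho2|u-x|^2,\qquad f(x,v)\le f(x,y)+\langle\bar g^y,v-y\rangle.\tag{1}$$

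In the smooth (SC) case with $X$ the whole space, $\nabla\Phi(x)=\nabla_xf(x,y^*(x))$ and $\nabla\Phi$ is $2\kappa L$-Lipschitz [2].

### 1.2 What was known

Lin, Jin and Jordan [2] proved the bounds in the "previous" column below. To my knowledge they are still the best for GDA. Their concave-case bounds also assume that $f$ is Lipschitz in $x$. Their strongly concave bounds concern $|\nabla\Phi|$, and apply to $\mathcal S$ because $\mathcal S\le2|\nabla\Phi|$.

| Setting | Measure | Previous | This paper |
|---|---|---|---|
| (C), smooth, exact | $\mathcal S$ | $O(\varepsilon^{-6})$ | $\Theta(\varepsilon^{-4})$ |
| (C), smooth, stochastic | $\mathcal S$ | $O(\varepsilon^{-8})$ | $O(\varepsilon^{-6})$, optimal |
| (C), nonsmooth, stochastic | $\mathcal S$ | $O(\varepsilon^{-8})$ | $O(\varepsilon^{-6})$ |
| (SC), smooth, exact | $\mathcal S$ | $O(\kappa^2\varepsilon^{-2})$ | $\Theta(\kappa\varepsilon^{-2})$ |
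| (SC), smooth, exact, unconstrained | $\lvert\nabla\Phi\rvert$ | $O(\kappa^2\varepsilon^{-2})$ | $\Theta(\kappa^{3/2}\varepsilon^{-2})$ |
| (SC), smooth, stochastic | $\mathcal S$ | $O(\kappa^3\varepsilon^{-4})$ | $O(\kappa\varepsilon^{-4})$, optimal |

The same powers of $\varepsilon$ were obtained for alternating GDA by Boţ and Böhm [3], and for extragradient by Mahdavinia et al. [4]. The latter authors showed that the deterministic bounds are tight *for the step sizes used in those analyses*. For arbitrary step sizes in case (SC) they proved $\Omega(\kappa\varepsilon^{-2})$, leaving a gap of $\kappa$.

Li et al. [5] showed that a ratio of order $\kappa$ is necessary and sufficient for *local* convergence, whereas the global analyses need order $\kappa^2$. Ha [6] recently proved that if strong concavity is weakened to the Polyak–Łojasiewicz condition, then order $\kappa^2$ is necessary and stochastic GDA is suboptimal.

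Better rates were known for other algorithms, which use proximal subproblems or auxiliary sequences [7, 8, 9, 13]. In particular, SAPD+ [7] has stochastic complexities $O(\varepsilon^{-6})$ and $O(\kappa\varepsilon^{-4})$. These match recent lower bounds for zero-respecting algorithms at small $\varepsilon$:

- $\Omega(L^3D^2\Delta\varepsilon^{-6})$ in case (C), at a fixed noise level [10].
- $\Omega(\kappa LG\sigma^2\varepsilon^{-4})$ in case (SC), with variance $\sigma^2$ and initial primal–dual gap $G$ [11]; see also [12]. In our notation one may take $\Delta=3G$.

"Optimal" in this paper refers to these two lower bounds.

## 2. Results

Put $N=\eta_x\sigma_x^2+\eta_y\sigma_y^2$. Put $\delta=5\rho D^2/r$ in case (C), and $\delta=0$ in case (SC).

**Theorem 1.** In case (SC) assume $r\ge10\kappa$. In the smooth model assume $\eta_x,\eta_y\le1/(80L)$. Then GDA satisfies
$$\frac1T\sum_{t<T}\mathbb E\,\mathcal S(x_t)^2\le\frac{16(\Delta+\delta)}{\eta_xT}+32\rho N+40\rho\delta.\tag{2}$$

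**Corollary 2.** Take $r=600\rho^2D^2/\varepsilon^2$ in case (C), and $r=10\kappa$ in case (SC). For a suitable $\eta_x$, a uniformly random iterate satisfies $\mathbb E\mathcal S^2\le\varepsilon^2$ after
$$T=O\!\left(1+\frac{L\Delta(1+r)}{\varepsilon^2}+\frac{\rho\Delta(\sigma_x^2+r\sigma_y^2)}{\varepsilon^4}\right)$$
steps. The term containing $L$ is absent in the nonsmooth model.

**Corollary 3.** In the smooth (SC) case with $X$ the whole space, put $\sigma^2=\sigma_x^2+\sigma_y^2$. A further $O((\kappa+\kappa^3\sigma^2\varepsilon^{-2})\log2\kappa)$ GDA steps on one proximal problem turn the output of Corollary 2 into a point with $\mathbb E|\nabla\Phi|^2\le4\varepsilon^2$.

**Theorem 4.** Consider the smooth (SC) case with exact gradients and no constraints.

**(a)** Let $r>\kappa$, $\theta=(r-\kappa)/(r+\kappa)$ and $\eta_y\le\theta/(8L)$. From every starting point, $\sum_t|\nabla f(z_t)|^2<\infty$ and $\nabla\Phi(x_t)\to0$. If instead $r\le\kappa$ and $\kappa>1$, there is an instance on which GDA diverges for every $\eta_x$.

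**(b)** Let $r=10\kappa^{3/2}$ and $\eta_y=1/(80L)$. Then $|\nabla\Phi(x_t)|\le\varepsilon$ for some
$$t=O\big(\kappa^{3/2}(L\Delta\varepsilon^{-2}+\log2\kappa)\big).$$

**Theorem 5.** There is a universal $c>0$ with the following property. Suppose $\varepsilon^2\le cL\Delta$. Suppose also $\varepsilon\le cLD$ in case (C), or $\kappa\ge1/c$ in case (SC). For every $\eta_x,\eta_y>0$, each statement below holds for exact GDA on some smooth instance, from some starting point.

**(a)** In case (C), $\mathcal S(x_t)>\varepsilon$ for all $t\le cL^3D^2\Delta\varepsilon^{-4}$.

**(b)** In case (SC), $\mathcal S(x_t)>\varepsilon$ for all $t\le c\kappa L\Delta\varepsilon^{-2}$.

**(c)** In case (SC), $|\nabla\Phi(x_t)|>\varepsilon$ for all $t\le c\kappa^{3/2}L\Delta\varepsilon^{-2}$.

In these instances $X$ is the whole space, and so is $Y$ in (b) and (c).

The method also applies to extragradient. With $F=(\nabla_xf,-\nabla_yf)$ and $H=\operatorname{diag}(\eta_xI,\eta_yI)$, its step is
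$$z'=\Pi_Z(z-HF(z)),\qquad z^+=\Pi_Z(z-HF(z')).$$

**Theorem 6.** In the smooth model, let $\nabla_yf(x,\cdot)$ be $L_y$-Lipschitz. Assume $L\eta_x\le\frac1{24}$, $L_y\eta_y\le\frac18$ and $L^2\eta_x\eta_y\le\frac1{64}$, and assume $r\ge10\kappa$ in case (SC). Then exact extragradient satisfies (2) with $N=0$. In particular, if $f$ is affine in $y$ and $\varepsilon\le LD$, then $O(L^2D\Delta\varepsilon^{-3})$ steps suffice.

The affine case includes minimizing a maximum of finitely many smooth functions. The previous bound for extragradient was $O(\varepsilon^{-6})$ [4].

## 3. The merit functions

### 3.1 The idea and its sources

The classical analysis treats GDA as inexact descent on $\Phi$, and makes $x$ move slowly enough for $y$ to track a maximizer. Ma, Xiao and Zhang [1] instead treat it as descent in *both* variables on
$$h_\beta=f+\tfrac\beta2|\nabla_yf|^2.$$
Their key observation is that $h_\beta\ge\Phi$ when $\beta>1/\mu$ and $y$ is unconstrained. Their analysis still leads to a ratio of order $\kappa^2$.

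We extend their function in two ways. Choose $a,b>0$ with $a/b=r$, and write
$$\gamma=a\eta_x=b\eta_y,\qquad\|z\|^2=a|x|^2+b|y|^2,\qquad\|g\|_*^2=|g^x|^2/a+|g^y|^2/b.$$
The first extension is
$$V=h_{1/b}+\tfrac1{2a}|\nabla_xf|^2=f+\tfrac12\|\nabla f\|_*^2 .$$
The second is an implicit version:
$$W(z)=\min_{u\in X}\max_{v\in Y}\big\{f(u,v)+\tfrac12\|(u,v)-z\|^2\big\}.$$
For smooth unconstrained problems with $a>\rho$ and $b<\mu$, the optimality conditions at the saddle point $\hat z$ give $W(z)=V(\hat z)$. Unlike $V$, the function $W$ tolerates noise, constraints and nonsmoothness.

The dual proximal term in $W$ has a **plus** sign, opposite to the usual saddle envelope [17]. This is admissible when $b<\mu$, which is the condition $\beta>1/\mu$ of [1].

In continuous time, functions of the form $V$ go back to Brayton and Moser [15] and to Seung et al. [14]. The convergence criterion in [14] is a continuous-time counterpart of Theorem 4(a). The use of a proximal envelope to analyze an unmodified subgradient method is due to Davis and Drusvyatskiy [16].

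### 3.2 Properties of $W$

In Sections 3 and 4, fix $a=2\rho$ and $b=2\rho/r$.

- In case (SC), put $\tilde f=f$. The assumption $r\ge10\kappa$ gives $5b\le\mu$.
- In case (C), put $\tilde f(u,v)=f(u,v)-\frac{5b}2|v-y_0|^2$. This regularization is used only in the analysis.

In both cases $\tilde f$ is $5b$-strongly concave in $v$. Also, $f-\tilde f$ depends only on $v$ and takes values in $[0,\delta]$. Define
$$K_z(w)=\tilde f(w)+\tfrac12\|w-z\|^2,\qquad W(z)=\min_{u\in X}\max_{v\in Y}K_z(u,v).$$
The function $K_z$ is $\rho$-strongly convex in $u$ and $4b$-strongly concave in $v$. It therefore has a unique saddle point $\hat z=(\hat x,\hat y)$, which is a Lipschitz function of $z$.

Let $\bar z=(\bar x,\bar y)$ be a saddle point of $K^0(u,v)=f(u,v)+\rho|u-x|^2$. Then $\bar x=P(x)$.

**Lemma 7.** For all $z,z'\in Z$:

1. $W(z)\ge\Phi_*-\delta$ and $W(z_0)\le\Phi_*+\Delta$.
2. $W(z')-W(z)\le\frac12\|z'-\hat z\|^2-\frac12\|z-\hat z\|^2+\frac18\|z'-z\|^2$.
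3. $f(x',\hat y)-f(\hat x,y')\ge\frac12\|z-\hat z\|^2-\frac32\|z'-z\|^2-\delta$.
4. $\mathcal S(x)^2\le a\|z-\bar z\|^2\le4\rho\|z-\hat z\|^2+8\rho\delta$.

*Proof.* **1.** The lower bound follows from $K_z\ge f-\delta$. For the upper bound, use $W(z_0)\le\max_vK_{z_0}(x_0,v)$. In case (C), $K_{z_0}(x_0,v)\le f(x_0,v)$. In case (SC), with $y^*=y^*(x_0)$,
$$K_{z_0}(x_0,v)\le\Phi(x_0)-\tfrac{5b}2|v-y^*|^2+\tfrac b2|v-y_0|^2\le\Phi(x_0)+b|y_0-y^*|^2.$$

**2.** Strong concavity gives
$$K_z(\hat x,v)\le W(z)-2b|v-\hat y|^2.\tag{3}$$
The function $K_{z'}-K_z$ is affine, so
$$K_{z'}(\hat x,v)\le W(z)+\tfrac12\|z'-\hat z\|^2-\tfrac12\|z-\hat z\|^2+b\langle v-\hat y,y-y'\rangle-2b|v-\hat y|^2.$$
The last two terms sum to at most $\frac b8|y-y'|^2$. Now use $W(z')\le\max_vK_{z'}(\hat x,v)$.

**3.** By (3), $K_z(x',\hat y)\ge W(z)\ge K_z(\hat x,y')+2b|y'-\hat y|^2$. Expanding,
$$\tilde f(x',\hat y)-\tilde f(\hat x,y')\ge\tfrac a2|x-\hat x|^2-\tfrac a2|x'-x|^2-\tfrac b2|y-\hat y|^2+\tfrac b2|y'-y|^2+2b|y'-\hat y|^2.$$
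Insert $2|y'-\hat y|^2\ge|y-\hat y|^2-2|y'-y|^2$. Replacing $\tilde f$ by $f$ costs at most $\delta$.

**4.** By strong convexity in $u$, each of $K^0(\hat x,\bar y)-K^0(\bar x,\hat y)$ and $K_z(\bar x,\hat y)-K_z(\hat x,\bar y)$ is at least $\frac\rho2|\hat x-\bar x|^2$. The difference $K_z-K^0$ depends only on $v$. Adding the two inequalities and doubling gives
$$a|\hat x-\bar x|^2+b|y-\bar y|^2\le b|y-\hat y|^2+2\delta.$$
Since $|x-\bar x|^2\le2|x-\hat x|^2+2|\hat x-\bar x|^2$, it follows that $\|z-\bar z\|^2\le2\|z-\hat z\|^2+4\delta$. Finally, $\mathcal S(x)^2=a^2|x-\bar x|^2$. ∎

Part 3 says that $\hat z$ is a useful comparison point for both players at once. Part 2 says that moving toward it decreases $W$. Neither statement requires $y$ to be nearly optimal for $x$.

## 4. Upper bounds from $W$

Write a GDA step as $z^+=\Pi_Z(z-Hg)$, where $g=(g^x,-g^y)$. Put $s=z^+-z=(s_x,s_y)$ and $d=z-\hat z$. The optimality conditions of the two projections give, for every $w\in Z$,
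$$\tfrac12\|z^+-w\|^2-\tfrac12\|z-w\|^2\le-\gamma\langle g,z^+-w\rangle-\tfrac12\|s\|^2.\tag{4}$$
With Lemma 7(2), this yields
$$W(z^+)-W(z)\le-\gamma\langle g,z^+-\hat z\rangle-\tfrac38\|s\|^2.\tag{5}$$

The smooth model needs one more estimate.

**Lemma 8.** Let $\varphi$ satisfy the smooth model's Lipschitz conditions with constant $\ell$. Suppose it is $\rho'$-weakly convex in $x$ and concave in $y$. Let $\tilde x\in\{x,x^+\}$, $\tilde y\in\{y,y^+\}$ and $\tilde F=(\nabla_x\varphi(x,\tilde y),-\nabla_y\varphi(\tilde x,y))$. Then for $w=(u,v)\in Z$,
$$\langle\tilde F,z^+-w\rangle\ge\varphi(x^+,v)-\varphi(u,y^+)-\tfrac{\rho'}2|x-u|^2-\tfrac1{16}\|z^+-w\|^2-\tfrac\ell2|s|^2-\tfrac{4\ell^2}{ab}\|s\|^2.$$

*Proof.* Smoothness, weak convexity and concavity give
$$\langle\nabla_x\varphi(x,\tilde y),x^+-u\rangle\ge\varphi(x^+,\tilde y)-\varphi(u,\tilde y)-\tfrac\ell2|s_x|^2-\tfrac{\rho'}2|x-u|^2,$$
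$$\langle\nabla_y\varphi(\tilde x,y),v-y^+\rangle\ge\varphi(\tilde x,v)-\varphi(\tilde x,y^+)-\tfrac\ell2|s_y|^2.$$
The function $\varphi(\cdot,\tilde y)-\varphi(\cdot,y^+)$ is $\ell|s_y|$-Lipschitz. So replacing $\tilde y$ by $y^+$ on the first right-hand side costs at most $\ell|s_y||x^+-u|$. Likewise, replacing $\tilde x$ by $x^+$ on the second costs at most $\ell|s_x||y^+-v|$. The two costs total at most
$$\tfrac\ell{\sqrt{ab}}\|s\|\,\|z^+-w\|\le\tfrac1{16}\|z^+-w\|^2+\tfrac{4\ell^2}{ab}\|s\|^2.$$
Add the two inequalities. ∎

In the smooth model put $\nu=L\max(\eta_x,\eta_y)$. Since $a=2L$,
$$\gamma\le2\nu,\qquad\gamma L|s|^2\le\nu\|s\|^2,\qquad\gamma L^2/(ab)\le\nu/2.\tag{6}$$

### Proof of Theorem 1

Let $\mathbb E_t$ denote expectation given the history up to $z=z_t$. All expectations are finite, because the iterates have finite second moments and $\hat z$ is Lipschitz in $z$. We claim that
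$$\mathbb E_tW(z^+)\le W(z)-\tfrac\gamma8\|d\|^2+\gamma(\delta+N).\tag{7}$$

*Nonsmooth model.* By (1) and Lemma 7(3) with $z'=z$,
$$\mathbb E_t\langle g,d\rangle\ge f(x,\hat y)-f(\hat x,y)-\tfrac\rho2|x-\hat x|^2\ge\tfrac14\|d\|^2-\delta.$$
Also, $-\gamma\langle g,s\rangle-\frac14\|s\|^2\le\gamma^2\|g\|_*^2$ and $\gamma\mathbb E_t\|g\|_*^2\le N$. Since $z^+-\hat z=d+s$, inequality (5) gives (7).

*Smooth model.* Write $g=\tilde F+\xi$, with $\tilde F$ as in Lemma 8 for $\varphi=f$. For each update order, $\mathbb E_t\xi=0$ and $\gamma\mathbb E_t\|\xi\|_*^2\le N$.

Apply Lemma 8 with $w=\hat z$, and Lemma 7(3) with $z'=z^+$. Using $\|d+s\|^2\le2\|d\|^2+2\|s\|^2$, we get
$$\langle\tilde F,z^+-\hat z\rangle\ge\tfrac18\|d\|^2-\delta-\tfrac{13}8\|s\|^2-\tfrac L2|s|^2-\tfrac{4L^2}{ab}\|s\|^2.$$
By (6), after multiplication by $\gamma$ the last three terms total at most $6\nu\|s\|^2\le\frac18\|s\|^2$ in absolute value. So (5) gives
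$$W(z^+)-W(z)\le-\tfrac\gamma8\|d\|^2+\gamma\delta-\gamma\langle\xi,d\rangle-\gamma\langle\xi,s\rangle-\tfrac14\|s\|^2.$$
The last two terms sum to at most $\gamma^2\|\xi\|_*^2$. Taking $\mathbb E_t$ proves (7).

Summing (7) and using Lemma 7(1),
$$\frac1T\sum_{t<T}\mathbb E\|z_t-\hat z_t\|^2\le8\Big(\frac{\Delta+\delta}{\gamma T}+\delta+N\Big).$$
By Lemma 7(4) and $\gamma=2\rho\eta_x$, the right side of (2) bounds the average of $a\,\mathbb E\|z_t-\bar z_t\|^2$. Hence it bounds the average of $\mathbb E\mathcal S(x_t)^2$. ∎

### Proof of Corollary 2

Take
$$\frac1{\eta_x}=80L(1+r)+\frac{96\rho(\sigma_x^2+r\sigma_y^2)}{\varepsilon^2},\qquad T=\Big\lceil\frac{48(\Delta+\delta)}{\eta_x\varepsilon^2}\Big\rceil,$$
omitting the term with $L$ in the nonsmooth model. Each term in (2) is then at most $\varepsilon^2/3$. Moreover, $\delta\le\varepsilon^2/(120\rho)\le\Delta$. ∎

### Proof of Corollary 3

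Let $z=(x,y)$ be the random iterate from Corollary 2. The proof of Theorem 1 shows that $\mathbb E\|z-\bar z\|^2\le\varepsilon^2/(2L)$.

Run GDA from $w_0=z$ on $\varphi(u,v)=f(u,v)+L|u-x|^2$. Keep the ratio $10\kappa$ and use the dual step
$$\eta_y'=\min\Big\{\frac1{80L},\frac{\varepsilon^2}{32\kappa^2L\sigma^2}\Big\}.$$
Then $\gamma'=\mu\eta_y'/5$ and $N'\le\varepsilon^2/(32\kappa^2L)$.

The saddle point of $\varphi$ is $\bar z$. Strong convexity and strong concavity give $\varphi(u,\bar y)-\varphi(\bar x,v)\ge\frac14\|(u,v)-\bar z\|^2$. Apply Lemma 8 with $\ell=3L$, $\rho'=0$ and $w=\bar z$. By (6), its last two terms, multiplied by $\gamma'$, total at most $\frac14\|s\|^2$ in absolute value. Using (4) and treating the noise as before,
$$(1+\gamma'/4)\,\mathbb E\|w_{j+1}-\bar z\|^2\le\mathbb E\|w_j-\bar z\|^2+2\gamma'N'.$$
After $J=O(\log(2\kappa)/\gamma')$ steps we have $(1+\gamma'/4)^J\ge2\kappa^2$, and so
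$$\mathbb E\|w_J-\bar z\|^2\le\frac{\varepsilon^2}{4\kappa^2L}+8N'\le\frac{\varepsilon^2}{2\kappa^2L}.$$
Let $x'$ be the first block of $w_J$. Since $|\nabla\Phi(\bar x)|=\mathcal S(x)$,
$$\mathbb E|\nabla\Phi(x')|^2\le2\varepsilon^2+8\kappa^2L^2\,\mathbb E|x'-\bar x|^2\le4\varepsilon^2.\qquad∎$$

### Proof of Theorem 6

Here put $s=z'-z$ and $s'=z^+-z'$. The step-size conditions give
$$\gamma\|F(z')-F(z)\|_*\le\big(\max(L\eta_x,L_y\eta_y)+L\sqrt{\eta_x\eta_y}\big)\|s\|\le\tfrac14\|s\|.$$
Apply (4) to the step $z\to z^+$ with $w=\hat z$, and to the step $z\to z'$ with $w=z^+$. Adding,
$$\tfrac12\|z^+-\hat z\|^2-\tfrac12\|d\|^2\le-\gamma\langle F(z'),z'-\hat z\rangle+\tfrac14\|s\|\|s'\|-\tfrac12\|s\|^2-\tfrac12\|s'\|^2.$$
Now use Lemma 7(2), together with $\frac14\|s\|\|s'\|\le\frac1{16}\|s\|^2+\frac14\|s'\|^2$ and $\frac18\|s+s'\|^2\le\frac14\|s\|^2+\frac14\|s'\|^2$. This gives
$$W(z^+)-W(z)\le-\gamma\langle F(z'),z'-\hat z\rangle-\tfrac3{16}\|s\|^2.$$
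By (1) at $z'$ and Lemma 7(3),
$$\langle F(z'),z'-\hat z\rangle\ge\tfrac12\|d\|^2-\tfrac32\|s\|^2-\delta-\tfrac14\|d+s\|^2\ge\tfrac18\|d\|^2-\tfrac94\|s\|^2-\delta.$$
Since $\gamma\le1/12$, inequality (7) holds with $N=0$, and (2) follows as before.

If $L_y=0$, take $r=600L^2D^2/\varepsilon^2$ and $1/\eta_x=24L+8L\sqrt r$. ∎

## 5. Upper bounds from $V$

This section proves Theorem 4. Write $p=\nabla_xf(z)$, $q=\nabla_yf(z)$ and $s=(-\eta_xp,\eta_yq)$. Strong concavity gives $\Phi(x)\le f(z)+|q|^2/(2\mu)$ and $|y-y^*(x)|\le|q|/\mu$. So for $b\le\mu$,
$$V(z)\ge h_{1/b}(z)\ge\Phi_*,\qquad|\nabla\Phi(x)|\le|p|+\kappa|q|.\tag{8}$$

**Lemma 9.** Suppose $a/b=r\ge\kappa$, $b\le\mu$ and $\nu=L\eta_y\le\frac12$. Then
$$\gamma\big(V(z^+)-V(z)\big)\le-(a-L-3\nu L)|s_x|^2-(\mu-b-4\nu\mu)|s_y|^2.$$

*Proof.* Let $p^+,q^+$ be the partial gradients at $z^+$. The full gradient is $2L$-Lipschitz. Expanding the squares in $V$ gives
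$$\gamma\big(V(z^+)-V(z)\big)\le-a|s_x|^2+b|s_y|^2+\gamma L|s|^2-E+\tfrac{\eta_x}2|p^+-p|^2+\tfrac{\eta_y}2|q^+-q|^2,$$
where $E=\langle p^+-p,s_x\rangle-\langle q^+-q,s_y\rangle$. We have $E=E_1+E_2+E_3+E_4$, with
$$\begin{aligned}
E_1&=f(x^+,y)-f(x,y)-\langle p,s_x\rangle,&E_2&=f(x,y^+)-f(x^+,y^+)+\langle p^+,s_x\rangle,\\
E_3&=f(x,y)-f(x,y^+)+\langle q,s_y\rangle,&E_4&=f(x^+,y^+)-f(x^+,y)-\langle q^+,s_y\rangle.
\end{aligned}$$
Weak convexity gives $E_1+E_2\ge-L|s_x|^2$. Strong concavity gives $E_3,E_4\ge\frac\mu2|s_y|^2$.

Put $Q=E_3+E_4$. The standard inequality for smooth convex functions [18, Theorem 2.1.5] gives $|\nabla_yf(x,y^+)-q|^2\le2LE_3$. Hence
$$|q^+-q|^2\le4LQ+2L^2|s_x|^2,\qquad|p^+-p|^2\le2L^2|s|^2.$$
Both $\gamma L=b\nu$ and $\eta_xL^2=\nu L/r$ are at most $\nu\mu$. Therefore
$$\gamma\big(V(z^+)-V(z)\big)\le-(a-L-\nu L)|s_x|^2+b|s_y|^2-(1-2\nu)Q+2\nu\mu|s|^2.$$
Use $Q\ge\mu|s_y|^2$ and $\mu\le L$. ∎

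### Proof of Theorem 4(a)

Take $a=(1+\theta)L$ and $b=(1-\theta)\mu$, so that $a/b=r$. Since $\nu\le\theta/8$, Lemma 9 gives
$$V(z^+)-V(z)\le-\frac\theta{4\gamma}\|s\|^2=-\frac\theta4\big(\eta_x|p|^2+\eta_y|q|^2\big).$$
Summing and using (8) proves convergence.

The converse is the quadratic obstruction of [5]. Take $f=-\frac L2x^2+Lxy-\frac\mu2y^2$, for which $\Phi=\frac L2(\kappa-1)x^2$. GDA is $z^+=(I-\eta_xJ)z$, where $J$ has trace $r\mu-L\le0$ and determinant $rL(L-\mu)>0$. Both eigenvalues of $J$ are nonzero and have nonpositive real part. So both eigenvalues of $I-\eta_xJ$ have modulus greater than one, and every nonzero orbit diverges. ∎

### Proof of Theorem 4(b)

Take $a=2L$ and $b=2L/r\le\mu/5$. The right side of Lemma 9 is at most $-\frac L2|s_x|^2-\frac\mu2|s_y|^2$. Dividing by $\gamma=2L\eta_x$,
$$V(z^+)-V(z)\le-\frac{\eta_x}4\Big(|p|^2+\frac{r^2}\kappa|q|^2\Big).\tag{9}$$
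Since $r^2\ge\kappa^3$, (8) shows that $V$ decreases by at least $\frac{\eta_x}8|\nabla\Phi(x)|^2$.

The initial value $V(z_0)$ may be large, so we use $W$ to show that the excess disappears quickly. We have $V-f=(|p|^2+r|q|^2)/(4L)$ and
$$W(z)\ge\min_u\{f(u,y)+L|u-x|^2\}\ge f(z)-\frac{|p|^2}{2L}.$$
Thus $V-W\le3(V-f)$. As $r\ge\kappa$, (9) shows that $V$ decreases by at least $\frac{L\eta_x}3(V-W)$.

By (7) and Lemma 7(1), $W(z_t)\le\Phi_*+\Delta$ for all $t$. Hence $U_t=V(z_t)-\Phi_*-\Delta$ satisfies
$$U_{t+1}\le(1-L\eta_x/3)\,U_t.$$

At the starting point, $L^2|y_0-y^*(x_0)|^2\le\kappa L\Delta$ and $|\nabla\Phi(x_0)|^2\le4\kappa L\Delta$. So $|q_0|^2\le\kappa L\Delta$ and $|p_0|^2\le9\kappa L\Delta$, which gives $U_0\le r\kappa\Delta$.

At time $t_0=\lceil3\log(r\kappa)/(L\eta_x)\rceil$ we therefore have $V(z_{t_0})\le\Phi_*+2\Delta$. It follows that
$$\sum_{t\ge t_0}|\nabla\Phi(x_t)|^2\le16\Delta/\eta_x.$$
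Since $1/\eta_x=800\kappa^{3/2}L$, the claim follows. ∎

## 6. Lower bounds: proof of Theorem 5

Put $\tau=\varepsilon/L$. Identify $\mathbb R^2$ with $\mathbb C$, with the real inner product. For small $c$, any initial gap of size $O(L\tau^2)$ is at most $\Delta/2$. Let $r_0$ be $D^2/(8\tau^2)$ in part (a), $\kappa$ in part (b), and $\kappa^{3/2}$ in part (c).

We use two building blocks.

**Ramp.** For $g>0$, define $\psi_g$ by $\psi_g(0)=0$, with $\psi_g'(u)$ equal to $Lu/2$ clipped to $[-g,g]$. Suppose $16g^2\le L\Delta$. Start gradient descent at $u_0=\Delta/(2g)$, so that $\psi_g(u_0)\le\Delta/2$. Then
$$u_t=u_0-\eta_xgt\ge4g/L\quad\text{for all }t\le\Delta/(4\eta_xg^2).\tag{10}$$
At these points, the derivative of $\psi_g$ and its stationarity measure $\mathcal S$ both equal $g$.

**Rotation.** On $\mathbb C\times\mathbb C$, let $f_B(x,y)=\frac12\eta_yB^2|x|^2+B\langle x,y\rangle$. Suppose $m=\eta_x\eta_yB^2\in(0,4)$. The GDA matrix is
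$$\begin{pmatrix}1-m&-\eta_xB\\ \eta_yB&1\end{pmatrix}.$$
It has determinant $1$ and trace $2-m$. So it has an eigenvalue $e^{i\vartheta}$ with $|e^{i\vartheta}-1|^2=m$ and $0<\vartheta\le\frac\pi2\sqrt m$. For any $A>0$, taking $y_0=\eta_yBA/(e^{i\vartheta}-1)$ gives the orbit
$$x_t=Ae^{i\vartheta t},\qquad y_t=y_0e^{i\vartheta t},\qquad|y_0|=\sqrt r\,A.\tag{11}$$

The following five cases cover all step sizes in all three parts.

### Case 1: $\eta_y\ge4/L$ (all parts)

Put $\phi(x)=4L\tau^2\sin(x/(2\tau))$ and $R=3\pi\tau$. Let $k(y)=\frac12(1+\cos(y/(3\tau)))$ for $|y|\le R$, and $k(y)=0$ otherwise. Take
$$f(x,y)=\phi(x)k(y)-\tfrac L4y^2,$$
with $Y=[-R,R]$ in case (C) and $Y=\mathbb R$ in case (SC).

The gradient of $f$ is Lipschitz. Almost everywhere, $|f_{xx}|,|f_{xy}|\le L$ and $f_{yy}\in[-\frac34L,-\frac14L]$. Since $f$ is even in $y$, we have $y^*=0$ and $\Phi=\phi$.

Start at $(0,R)$. The initial gap is $O(L\tau^2)$. Whenever $|y|\ge R$, we have $\nabla_xf=0$ and $\nabla_yf=-Ly/2$. Hence $|y_t|\ge R$ and $x_t=0$ for all $t$. Finally,
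$$2\varepsilon=\Phi'(0)\le|\Phi'(P(0))|+L|P(0)|=\tfrac32\mathcal S(0).$$
So both measures exceed $\varepsilon$ forever.

From now on, $\eta_y<4/L$.

### Case 2: $r\ge r_0$ (all parts)

Take $f=\psi_{2\varepsilon}(x)-\frac L2y^2$ and $y_0=0$, with $Y=[-D/2,D/2]$ in case (C) and $Y=\mathbb R$ in case (SC). Since $\eta_x<4/(Lr_0)$, (10) shows that both measures equal $2\varepsilon$ for all $t\le r_0L\Delta/(64\varepsilon^2)$.

### Case 3: $r<r_0$ (part (a))

If $\eta_x\ge2/L$, take $f=\frac L2x^2$, $Y=\{0\}$ and $x_0=2\tau$. Then $|x_t|\ge2\tau$, so $\mathcal S(x_t)=\frac23L|x_t|>\varepsilon$ for all $t$.

Otherwise, let $Y$ be the disc of radius $R=\tau\sqrt{r+16}\le D/2$. Take $f=f_B$ with $B=2\varepsilon/R\le L/2$. Then $\eta_yB^2\le L$ and $m<2$. The orbit (11) with $A=\tau$ stays in $Y$, so the projection is inactive.

Here $\Phi(x)=\frac12\eta_yB^2|x|^2+2\varepsilon|x|$, and the initial gap is at most $\frac52L\tau^2$. When $|x|=\tau$ we have $P(x)=0$. Thus $\mathcal S(x_t)=2\varepsilon$ for all $t$.

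### Case 4: $r\le\kappa$ (parts (b) and (c))

On $\mathbb C\times\mathbb C$, take
$$f=-\tfrac L2|x|^2+B\langle x,y\rangle-\tfrac\mu2|y|^2,\qquad B^2=2L\mu.$$
Then $\Phi=\frac L2|x|^2$ and $y^*(x)=2Lx/B$.

GDA is $z^+=(I-\eta_xJ)z$, where $J$ has trace $r\mu-L\in(-L,0]$ and determinant $rL\mu\in(0,L^2]$. So any eigenvalue $\lambda$ of $J$ has $\operatorname{Re}\lambda\le0$ and $|\lambda|\le L$.

Start at the eigenvector $x_0=2\tau$, $y_0=(L+\lambda)x_0/B$. The initial gap, including its dual term, is at most $10L\tau^2$. We have $|x_t|\ge2\tau$ for all $t$, so both measures exceed $\varepsilon$ forever.

### Case 5: $\kappa<r<\kappa^{3/2}$ (part (c))

We let a slow ramp coordinate drive a fast rotation, by cancelling the damping that strong concavity would provide.

*Construction.* Fix a smooth compactly supported map $\chi:\mathbb R^2\to\mathbb R^2$ that equals the identity near the closed unit disc. Replacing $\chi$ by $\Lambda\chi(\cdot/\Lambda)$ with $\Lambda$ large, we may assume that its second derivative has norm at most $\frac12$. Let $M\ge1$ bound $\chi$ and its first derivative. This $M$ is a universal constant. Set
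$$B=\frac L2,\qquad A=\frac{32\tau}\kappa,\qquad R=\sqrt r\,A,\qquad\omega=\frac{\sqrt\kappa}{4MR}.$$
Then $m<4/r<4$. Take $\vartheta$ and $y_0$ from (11), and put $g=\vartheta/(\omega\eta_x)$. Since $\vartheta/\eta_x\le\sqrt r\,L$,
$$g\le128M\,r\,\kappa^{-3/2}\varepsilon.\tag{12}$$
In particular, $16g^2\le L\Delta$ for small $c$.

Let $u_0=\Delta/(2g)$, and define the unit vector $n(u)=(y_0/R)e^{i\omega(u_0-u)}$. For $x=(u,\zeta)\in\mathbb R\times\mathbb C$ and $y\in\mathbb C$, take
$$f=\psi_g(u)+f_B(\zeta,y)-\mu|y|^2+\Psi(u,y),\qquad\Psi(u,y)=2\mu R^2\langle\chi(y/R),n(u)\rangle.$$

*Regularity.* In operator norm,
$$|\Psi_{yy}|\le\mu,\qquad|\Psi_{uu}|\le2M\mu R^2\omega^2\le L/2,\qquad|\Psi_{uy}|\le2M\mu R\omega\le L/2.$$
So $f$ satisfies the smooth model with constant $L$, and it is $\mu$-strongly concave in $y$.

*The orbit.* Start at $(u_0,A,y_0)$. Whenever $y=Rn(u)$, we have $\nabla_y\Psi=2\mu y$ and $\partial_u\Psi=2\mu R^2\langle n,n'\rangle=0$. At such points the full gradient of $-\mu|y|^2+\Psi$ vanishes, so GDA acts separately on the ramp and on $f_B$.

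Since $\omega\eta_xg=\vartheta$, one step rotates both $y$ and $n(u)$ by $\vartheta$. By induction, $y_t=Rn(u_t)$ and $|\zeta_t|=A$ throughout the time range in (10).

*The primal gradient.* The optimality condition for $y^*$ is $2\mu y^*=B\zeta+\nabla_y\Psi$. Therefore $|y^*-B\zeta/(2\mu)|\le MR$. Since $\nabla_\zeta\Phi=\eta_yB^2\zeta+By^*$,
$$|\nabla\Phi(x_t)|\ge\frac{B^2A}{2\mu}-BMR=LA\Big(\frac\kappa8-\frac{M\sqrt r}2\Big)\ge\frac{\kappa LA}{16}=2\varepsilon.$$
The last inequality holds once $\kappa^{1/4}\ge8M$.

*The initial gap.* We have $R\le32\tau$, $|y^*(x_0)|=O(\tau)$ and $|\Psi|\le2M\mu R^2=O(L\tau^2)$. Without $\Psi$, the primal function would be
$$\psi_g(u)+\Big(\frac{\eta_yB^2}2+\frac{B^2}{4\mu}\Big)|\zeta|^2.$$
Its infimum is zero, and its initial value is at most $\Delta/2+\kappa LA^2$. So the initial gap of $f$, including the dual term, is at most $\Delta/2+O(L\tau^2)\le\Delta$.

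*Duration.* By (12) and $\eta_x<4/(Lr)$,
$$\frac\Delta{4\eta_xg^2}\ge\frac1{16(128M)^2}\cdot\frac{\kappa^3}r\cdot\frac{L\Delta}{\varepsilon^2}\ge c\,\kappa^{3/2}\frac{L\Delta}{\varepsilon^2}.$$
This completes the proof of Theorem 5. ∎

## 7. Scope

These results concern unmodified GDA and extragradient, and they do not lower the oracle complexity of the problem classes. With stochastic gradients, they show that plain GDA attains that complexity for the measure $\mathcal S$. For the measure $|\nabla\Phi|$, our stochastic bound uses the lower-order finishing phase of Corollary 3.

With exact gradients, accelerated methods reach $\tilde O(\varepsilon^{-3})$ and $\tilde O(\sqrt\kappa\,\varepsilon^{-2})$ [13]. Theorem 5 shows that simultaneous GDA with constant step sizes cannot. It does not address time-varying step sizes, and we make no optimality claim in the nonsmooth model.
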